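\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\A}{{\mathcal A}}
\renewcommand{\L}{{\mathcal L}}
\newcommand{\tm}{{\widetilde{M}}}
\newcommand{\R}{{\mathbb R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Martin points and barriers]{Martin points and barriers in
non-positive curvature: two counterexamples and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao, Fan and Ledrappier state that the endpoint of a hyperbolic geodesic
in a Cartan-Hadamard manifold with bounded geometry is a Martin point of
every uniformly elliptic, bounded, weakly coercive operator. We show that
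this is false, even for the Laplace operator. Their hypothesis makes the
two sides of a barrier diverge at a linear rate. If the rate $\Phi$
satisfies $\int^\infty dr/\Phi(r)<\infty$ instead, their whole conclusion
holds, and we give a short proof of it. The integral condition is sharp.
For linear barriers of positive frequency, the same argument gives
convergence of the Martin kernels in sectors.
\end{abstract}

\maketitle

\section{Introduction}

Let $\tm$ be a Cartan-Hadamard manifold of dimension at least $2$ with
bounded geometry, and fix $x_0\in\tm$. Geodesic rays compactify $\tm$ by a
sphere $\tm(\infty)$. An elliptic operator
$$\L u=\dv(\A\nabla u)+B\cdot\nabla u+\dv(uB')+Vu$$
with Green function $G$ gives a second compactification, Martin's, by the
limits of
$$k_y=G_y/G_y(x_0),\qquad G_y=G(\cdot,y).$$
We call $\L$ \emph{admissible} if it is uniformly elliptic, bounded and
weakly coercive (see Section 2). In pinched negative curvature the two
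compactifications agree, by \cite{AS} for the Laplace operator $\Delta$
and by \cite{An} for admissible operators. Cao, Fan and Ledrappier
\cite{CFL} compare them one point at a time, as follows.

\begin{df}
A \emph{Poisson kernel function} at $\xi\in\tm(\infty)$ is a positive
$\L$-harmonic function $u$ on $\tm$ with $u(x_0)=1$ and $u=O(G_{x_0})$
near each point of $\tm(\infty)\setminus\{\xi\}$.
\end{df}

\begin{df}
The point $\xi$ is a \emph{Martin point} of $\L$ if (a) a Poisson kernel
function $k_\xi$ at $\xi$ exists, (b) it is unique, and (c) $k_y\to k_\xi$
locally uniformly as $y\to\xi$.
\end{df}

The main theorem of \cite{CFL}, Theorem 1.3 there, asserts that
$\sigma(+\infty)$ is a Martin point of every admissible operator whenever
the geodesic $\sigma$ is \emph{hyperbolic}, that is, passes through
infinitely many barriers of negative curvature. (We quote the arXiv version
throughout.) We do not prove that statement at full strength, because it
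is false.

\begin{thm}\label{false}
Property {\rm(c)} can fail at the endpoint of a hyperbolic geodesic.
\begin{itemize}
\item[(1)] It fails for the axis $s=0$ of the helicoid
$ds^2+(1+s^2)dt^2$ and a smooth self-adjoint admissible operator.
\item[(2)] It fails for $\Delta$ on a three-dimensional Cartan-Hadamard
manifold with bounded geometry on which $\Delta$ is weakly coercive.
\end{itemize}
\end{thm}

Part (1) also contradicts Corollary 1.4 of \cite{CFL}. The two sides of a
barrier of \cite{CFL} need only diverge linearly. We call a geodesic
\emph{Floyd hyperbolic} if it has infinitely many barriers whose sides
diverge at a rate $\Phi$ with $\int^\infty dr/\Phi(r)<\infty$ (Definition
\ref{floyd}). With this change we recover (a), (b) and (c) for the same
manifolds and operators, and the barriers may still be arbitrarily sparse.

\begin{thm}\label{main}
If $\L$ is admissible and $\sigma$ is Floyd hyperbolic, then
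$\sigma(+\infty)$ is a Martin point of $\L$.
\end{thm}

On the surfaces $ds^2+f(s)^2dt^2$ the integral condition is also
necessary (Proposition \ref{sharp}). The original non-flatness condition
still has a consequence when it holds with positive frequency. Let
$\sigma(\tau(x))$ be the point of $\sigma$ nearest to $x$, and let $r(x)$
be the distance from $x$ to $\sigma$.

\begin{thm}\label{sector}
Let $\L$ be admissible. Suppose that $\sigma$ is $(h,T,\delta)$-non flat
at times $0\le t_1<t_2<\cdots$ with $t_{j+1}-t_j\ge T$ and $t_j=O(j)$.
Then there is a minimal positive $\L$-harmonic function $k$ such that
$k_{y_n}\to k$ whenever $\tau(y_n)\to+\infty$ and $r(y_n)=O(\tau(y_n))$.
\end{thm}

The two examples show, respectively, that neither $r=O(\tau)$ nor
$t_j=O(j)$ can be omitted.

\begin{crl}\label{many}
Theorem \ref{sector} applies to each axis which bounds no flat half-plane.
If $\tm$ covers a compact manifold $M$, it applies to almost every
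geodesic, for each probability measure on $SM$ which is invariant under
the geodesic flow and carried by rank one vectors.
\end{crl}

When $M$ has rank one, the measure of maximal entropy is such a measure
\cite{Kn}. Our examples are not cocompact. They do not decide the stronger
assertions about compact rank one manifolds in Corollary 1.6 and Theorem
1.7 of \cite{CFL}, which are deduced there from the false statement. See
\cite{Ji} for further work on such manifolds.

The closest earlier results concern random walks on groups. Theorem
\ref{main} is a counterpart of the theorem of Gekhtman, Gerasimov,
Potyagailo and Yang on conical points of the Floyd boundary \cite{GGPY}.
Theorem \ref{sector} is a counterpart of a theorem of Liu and Yang
\cite{LY}, which extends \cite{CDG}. The helicoid example rests on the
logarithmic shear with which Cashen \cite{Cas} showed that quasi-isometries
need not be continuous on the contracting boundary.

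Section 2 gives the definitions and the plan of the proof. Sections 3 and 4
collect analytic and geometric facts, and Theorem \ref{main} is proved in
Section 5. The counterexamples are in Section 6 and can be read before
Section 5. Section 7 proves Theorem \ref{sector} and its corollary.

\section{Definitions, intermediate statements and plan of the proofs}

\emph{Bounded geometry} is meant as in \cite{CFL}. It provides uniformly
bi-Lipschitz charts on balls of a fixed radius, and a Cartan-Hadamard
manifold has it if the curvature tensor and its covariant derivative are
bounded. The operator $\L$ is \emph{admissible} if its coefficients are
measurable and bounded, $\A$ is uniformly positive definite, and, for some
$\epsilon>0$, the operator $\L+3\epsilon$ has a positive superharmonic
function. The last condition is weak coercivity. The words harmonic and
superharmonic refer to $\L$. Paths are rectifiable and parametrized by
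arclength $s\in[0,\ell]$.

Let $\eta_{[t,t+T]}(h)$ be the infimum of the lengths of paths in $\{r=h\}$
from $\{\tau=t\}$ to $\{\tau=t+T\}$.

\begin{df}[\cite{CFL}]\label{hyp}
For $h,T,\delta>0$, the geodesic $\sigma$ is \emph{$(h,T,\delta)$-non flat
at $t$} if $\eta_{[t,t+T]}(h)>T+\delta h$. It has an $(h,T,R_0)$ barrier at
$t^*$ if it is $(h,T,\pi/2)$-non flat at six times $t_1,\dots,t_6$ with
$$T_1<t_{i+1}-t_i<T_1+R_0,\qquad t_3+T<t^*<t_4 .$$
It is \emph{hyperbolic} if, for some $h,T,R_0$, it has such barriers at
arbitrarily large times.
\end{df}

Here $T_1>T$ is a constant depending on $\tm,h,T$. Our examples work for
every value of $T_1$ and for both orientations of $\sigma$.

\begin{df}\label{floyd}
Let $\Phi:[0,\infty)\to(0,\infty)$ be nondecreasing. The geodesic $\sigma$
has a \emph{$(T,\Phi)$-barrier at $t$} if every path $\gamma$ from
$\{\tau\le t\}$ to $\{\tau\ge t+T\}$ satisfies
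$$|\gamma|_t:=\int_0^\ell\frac{ds}{\Phi\big(d(\sigma(t),\gamma(s))\big)}
\ \ge\ 1 .$$
It is \emph{Floyd hyperbolic} if it has $(T,\Phi)$-barriers at times
$t_j\to+\infty$, for some $T$ and some $\Phi$ with
$\int_0^\infty dr/\Phi(r)<\infty$.
\end{df}

Both positive theorems come from one inequality, which makes no mention of
curvature. Let $c=c(\tm,\L)>0$ be the constant fixed at the end of
Section 3. A path is \emph{$(o,R)$-escaping} if
$$d(o,\gamma(s))\ge R+cs\qquad\text{for all }s\in[0,\ell].$$
A positive superharmonic function $u$ on $\tm$ is \emph{tame} on a set $U$
if it is harmonic on $B(z,2)$ for each $z\in U$, and $u/G_p$ is bounded on
$U$ for each $p\in\tm$. The size of these bounds will play no role.

\begin{thm}[Boundary Harnack inequality]\label{bhi}
Let $W$ be open and $B(x,3)\subset W\subset U$. Suppose that no
$(o,R)$-escaping path goes from $W$ to $\tm\setminus U$, and that none goes
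from $\tm\setminus W$ to $B(x,3)$. Then every $u$ which is tame on $U$
satisfies
$$u(x)\le C_R\,u(o)\,G(x,o),$$
where $C_R$ depends only on $\tm$, $\L$ and $R$.
\end{thm}

Let $(o_j)$ be a sequence with $d(x_0,o_j)\to\infty$. A positive harmonic
function $u$ is \emph{controlled by} $(o_j)$ if there is a constant $C$
such that, for each $x$, we have $u(x)\le Cu(o_j)G(x,o_j)$ for all
large $j$.

\begin{prop}\label{unique}
Functions controlled by the same sequence are proportional to one another,
and they are minimal.
\end{prop}

An escaping path with large $R$ cannot cross half of a barrier when
$1/\Phi$ is integrable. So the Poisson kernel functions and the limits of
$k_y$ are all controlled by the barrier points, and Theorem \ref{main}
follows.

As in \cite{An}, we prove Theorem \ref{bhi} first with the Green function
of $\L+\epsilon$ on the right, and then remove $\epsilon$ by the resolvent
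equation. The argument for Proposition \ref{unique} also goes back to
Ancona. We shorten the scheme in two places. The induction along a chain of
cones is replaced by the classical device of following points at which a
function grows geometrically, familiar from the Carleson estimate
\cite{Car,CFMS}. Also, we treat all tame functions at once and truncate by
a minimum, so that reduced functions and Green functions of cones are not
needed.

\section{Preliminaries (Green functions and harmonic measures)}

For $0\le t\le2\epsilon$ let $G^t$ be the Green function of $\L+t$; it
increases with $t$. We write $G^t\mu=\int G^t(\cdot,z)\,d\mu(z)$, and
identify a function $v$ with the measure $v\,d\mathrm{vol}$. The adjoint
$\L^*$ is admissible, with Green functions $G^t(y,x)$. We use the following
standard facts for $\L$ and $\L^*$. They hold on any complete manifold with
bounded geometry; see the preliminary sections of \cite{An}, in particular
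Proposition 7, Lemma 1 and Lemma 9 for (P1), (P4) and (P5).

\begin{itemize}
\item[(P1)] The Harnack inequality holds uniformly on balls of any fixed
radius. Moreover $G(x,y)\ge C^{-1}$ if $d(x,y)\le1$, and
$G^{2\epsilon}(x,y)\le C$ if $d(x,y)=1$. If $d(x_0,y_n)\to\infty$, a
subsequence of $k_{y_n}$ converges locally uniformly to a positive harmonic
function.
\item[(P2)] (Maximum principle.) Let $N$ be a closed neighborhood of $y$.
If $v\ge0$ is lower semicontinuous on $\tm$, superharmonic off $N$, and
$v\ge G_y$ on $\partial N$, then $v\ge G_y$ off $N$.
\item[(P3)] (Riesz representation.) A nonnegative superharmonic function
lying below a potential equals $G\mu$ for a positive measure $\mu$, which
vanishes on every open set where the function is harmonic.
\item[(P4)] (Resolvent equation.) For $t=0$ and $t=\epsilon$,
$$G^{t+\epsilon}=G^t+\epsilon\,G^tG^{t+\epsilon}
=G^t+\epsilon\,G^{t+\epsilon}G^t .$$
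In particular $G^\epsilon_p$ is an $\L$-potential.
\item[(P5)] There is $\alpha>0$ such that the harmonic measures of $z$ in
$B(z,1)$ for $\L$ and $\L+\epsilon$ satisfy
$\mu_z\le e^{-\alpha}\mu_z^\epsilon$ for all $z$.
\end{itemize}

Let $u>0$ be harmonic on $B(z,2)$ and let $v>0$ be
$(\L+\epsilon)$-superharmonic. Since $u(z)=\int u\,d\mu_z$ and
$\int v\,d\mu_z^\epsilon\le v(z)$, (P5) gives
\begin{equation}\label{gain}
\max_{\partial B(z,1)}\frac uv\ \ge\ e^{\alpha}\,\frac{u(z)}{v(z)} .
\end{equation}
The Harnack inequality along a geodesic gives $\beta>0$ with
\begin{equation}\label{lower}
G(z,x)\ge C^{-1}e^{-\beta d(x,z)} .
\end{equation}
Let $u>0$ be superharmonic on $\tm$ and harmonic on $B(z,2)$. Comparing $u$
and $u(z)G_z$ on $\partial B(z,1)$ by (P1), and then using (P2), we get
\begin{equation}\label{easy}
u(z)\,G(x,z)\le Cu(x)\qquad\text{if }d(x,z)\ge1 .
\end{equation}
Together with \eqref{lower}, or with the Harnack inequality if $d(x,z)<1$,
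this yields
\begin{equation}\label{growth}
u(z)\le Ce^{\beta d(x,z)}u(x)\qquad\text{for all }x .
\end{equation}
By (P2), $G_y/G_p$ is bounded off $B(y,1)$ for all $y,p$. Hence $G_y$ is
tame on $\tm\setminus B(y,3)$.

We choose $\alpha,\beta$ valid for both $\L$ and $\L^*$, and set
$c=\alpha/(2\beta)$.

\section{Divergence estimates}

We use freely that the distance between two geodesics is convex, and that
nearest-point projections on closed convex sets and inverses of exponential
maps are $1$-Lipschitz \cite{BGS}. In particular $\tau$ is $1$-Lipschitz.
Only the first lemma, a form of Karlsson's lemma \cite{Ka}, is needed for
Theorem \ref{main}.

\begin{lm}\label{top}
If $\sigma$ is Floyd hyperbolic, then $y_n\to\sigma(+\infty)$ if and only
if $\tau(y_n)\to+\infty$.
\end{lm}

\begin{proof}
The set $\{\tau>t\}$ is the open cone of angle $\pi/2$ about $\sigma'(t)$,
which proves one direction. Conversely, let $t_j>0$ and
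$\tau(y)\ge t_j+T$. Let $z$ be the point of the segment $[\sigma(0),y]$
nearest to $\sigma(t_j)$, at distance $m$. A point of the segment at
distance $s$ from $z$ is at distance at least $\max(m,s-m)\ge(m+s)/3$ from
$\sigma(t_j)$. The barrier therefore gives
$1\le6\int_{m/3}^\infty dr/\Phi(r)$, so $m\le m_0$ with $m_0$ independent
of $j$ and $y$. For $t_j>m_0$, the angle at $\sigma(0)$ between $y$ and
$\sigma(+\infty)$ is thus at most $\arcsin(m_0/t_j)$, which tends to $0$.
\end{proof}

\begin{lm}\label{linear}
Let $\sigma$ be $(h,T,\delta)$-non flat at $t$, and put
$\delta'=\min(1,\delta)/2$. If $m\ge2h$, every path in $\{r\ge m\}$ joining
$\{\tau=t\}$ and $\{\tau=t+T\}$ has length $\ell\ge\delta'm$.
\end{lm}

\begin{proof}
We may assume $\ell\le m/2$. Take an integer $n\ge T/h$ and successive
points $z_0,\dots,z_n$ of the path with $\tau(z_i)=t+iT/n$. Let $z_i'$ be
the point with $r=2h$ on the perpendicular from $z_i$ to $\sigma$.
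Projection on $\{r\le m\}$, followed by convexity of the distance, gives
$$d(z_i',z_{i+1}')\le \frac Tn+\frac{2h}m\,d(z_i,z_{i+1})\le2h .$$
So the broken geodesic through the $z_i'$ stays in $\{r\ge h\}$ and has
length at most $T+2h\ell/m$. Its projection on $\{r\le h\}$ is no longer,
lies in $\{r=h\}$, and has the same values of $\tau$. Hence
$T+\delta h<T+2h\ell/m$.
\end{proof}

\begin{rem}
It follows that non-flatness at $t$ gives a $(T,\Phi)$-barrier with $\Phi$
a multiple of $1+r$. Indeed, let a path cross the slab
$\{t\le\tau\le t+T\}$, staying in it, and let $m$ be the minimum of $r$ on
the path. Its length is at least $T$, hence by the lemma at least
$c_1(1+m)$, with $c_1=c_1(h,T,\delta)>0$. A subarc of that length through a
point where $r=m$ stays within $(1+T+c_1)(1+m)-1$ of $\sigma(t)$. So a
hyperbolic geodesic satisfies all of Definition \ref{floyd} except the
convergence of the integral.
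\end{rem}

\begin{lm}\label{jacobi}
Let $F$ be smooth and nondecreasing, with $F(0)=1$ and $F'(0)=0$.
\begin{itemize}
\item[(1)] If the sectional curvature is at most $-F''(r)/F(r)$ along the
perpendicular from $x$ to $\sigma$, then $|\nabla\tau(x)|\le1/F(r(x))$.
\item[(2)] If $|\nabla\tau|\le1/F(r)$ on $\{t\le\tau\le t+T\}$, then
$\sigma$ has a $(T,\Phi)$-barrier at $t$ with
$\Phi(r)=T\,F(\max(r-T,0))$.
\end{itemize}
\end{lm}

\begin{proof}
A variation through perpendiculars whose foot moves at unit speed has a
normal Jacobi field $J$ with $|J|(0)=1$, $|J|'(0)=0$ and
$|J|''\ge(F''/F)|J|$. Hence $|J|\ge F$, which is (1). For (2), a crossing
of the slab satisfies $T\le\int ds/F(r)$, and
$r\ge d(\sigma(t),\cdot)-T$ in the slab.
\end{proof}

For example, $\sigma$ is Floyd hyperbolic if, for some $p>1$, the curvature
is at most $-p(p-1)(1+r)^{-2}$ on slabs $\{t_j\le\tau\le t_j+T\}$ with
$t_j\to+\infty$, since $F$ then grows like $r^p$. The manifold may be flat
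on long stretches between these slabs.

\section{The boundary Harnack inequality and Martin points}

\subsection{Proof of Theorem \ref{bhi}}

\begin{lm}\label{chain}
Let $u$ be tame on $U$, let $x\in U$, and let $d(o,p)\le1$. If no
$(o,R)$-escaping path goes from $x$ to $\tm\setminus U$, then
$$u(x)\le A_R\,u(o)\,G^\epsilon(x,p),$$
where $A_R$ depends only on $\tm$, $\L$ and $R$.
\end{lm}

\begin{proof}
We may assume that the right side is finite and that $u(o)=1$. Put
$\psi=u/G^\epsilon_p$, so that $\psi(x)>0$. By \eqref{lower} and
\eqref{growth},
\begin{equation}\label{apriori}
\psi(z)\le C_1e^{2\beta d(o,z)}\qquad(z\in U),
\end{equation}
with $C_1=C_1(\tm,\L)$. Start at $z_0=x$. As long as $z_j\in U$, use
\eqref{gain} to choose $z_{j+1}$ with $d(z_j,z_{j+1})=1$ and
$\psi(z_{j+1})\ge e^\alpha\psi(z_j)$. Since $\psi$ is bounded on $U$, the
process stops at a point $z_N\notin U$. Let $\gamma$ be the broken geodesic
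through $z_0,\dots,z_N$. For $j<N$ and $j\le s\le j+1$, \eqref{apriori}
gives
$$d(o,\gamma(s))\ge d(o,z_j)-1
\ge\frac1{2\beta}\log\frac{\psi(x)}{C_1}-c-1+cs .$$
As $\gamma$ is not $(o,R)$-escaping, $\psi(x)\le C_1e^{2\beta(R+c+1)}$.
\end{proof}

We now prove the theorem. Again assume $u(o)=1$, and choose $p$ with
$d(o,p)=1$. By the lemma, $v=\min(u,A_RG^\epsilon_p)$ equals $u$ on $W$. By
(P3) and (P4), $v=G\mu$ with $\mu(W)=0$. Next apply the lemma to $\L^*$ and
to $G(x,\cdot)$, which is tame for $\L^*$ on $\tm\setminus B(x,3)$. It gives
$$G(x,z)\le A_R\,G(x,o)\,G^\epsilon(o,z)\qquad(z\notin W).$$
Integrating against $\mu$, we obtain
$u(x)\le A_R\,G(x,o)\,G^\epsilon\mu(o)$. Finally, by (P4),
$$G^\epsilon\mu=v+\epsilon\,G^\epsilon v
\le A_R\big(G^\epsilon_p+\epsilon\,G^\epsilon G^\epsilon_p\big)
\le A_R\,G^{2\epsilon}_p ,$$
and $G^{2\epsilon}(o,p)\le C$ by (P1). \qed

\subsection{Proof of Proposition \ref{unique}}

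Let $u$ be controlled by $(o_j)$, let $v\ge0$ be harmonic, and put
$w=v-u\inf(v/u)\ge0$. For each $x$ and all large $j$, \eqref{easy} gives
$w(o_j)G(x,o_j)\le Cw(x)$. Hence $w(o_j)/u(o_j)\le C'w(x)/u(x)$, with $C'$
independent of $x$. Since $\inf(w/u)=0$, we conclude that
$$\lim_{j\to\infty}\frac{v(o_j)}{u(o_j)}=\inf\frac vu .$$
If $v$ is controlled too, exchanging $u$ and $v$ shows that
$\inf(v/u)\inf(u/v)=1$. If instead $v\le u$, applying the formula to $v$
and $u-v$ shows that $\inf(v/u)+\inf(1-v/u)=1$. In both cases $v/u$ is
constant. \qed

\subsection{Proof of Theorem \ref{main}}

Put $\xi=\sigma(+\infty)$ and $o_j=\sigma(t_j)$. Choose $R$ with
$\int_R^\infty dr/\Phi(r)<c/2$. Then every $(o_j,R)$-escaping path has
$|\gamma|_{t_j}<1/2$. Let $U_j=\{\tau<t_j+T\}$, and let $W_j$ be the open
set of points joined to $\{\tau\le t_j\}$ by a path with
$|\gamma|_{t_j}<1/2$. Because of the barrier, $W_j\subset U_j$ and no
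$(o_j,R)$-escaping path goes from $W_j$ to $\tm\setminus U_j$. By the
definition of $W_j$, none goes from $\tm\setminus W_j$ to
$\{\tau\le t_j\}$. Theorem \ref{bhi} gives, for $u$ tame on $U_j$,
\begin{equation}\label{control}
u(x)\le C_R\,u(o_j)\,G(x,o_j)\qquad\text{if }\tau(x)\le t_j-3 .
\end{equation}

Let $k$ be a limit of $k_{y_n}$ with $y_n\to\xi$. For fixed $j$ and large
$n$, the function $k_{y_n}$ is tame on $U_j$ by Lemma \ref{top}. So $k$
satisfies \eqref{control} for every $j$. By the same lemma, each
$\xi'\ne\xi$ has a neighborhood on which $\tau\le t_j-3$ for some $j$.
Since $G_{o_j}=O(G_{x_0})$ at infinity, $k$ is a Poisson kernel function.
This proves (a).

The closure of $U_j$ in $\tm\cup\tm(\infty)$ is compact and misses $\xi$.
Hence every Poisson kernel function at $\xi$ is tame on every $U_j$, and by
\eqref{control} it is controlled by $(o_j)$. Proposition \ref{unique} gives
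(b). All limit points of $k_y$ as $y\to\xi$ therefore coincide, which
is (c). \qed

\section{Hyperbolic geodesics without Martin points}

Let $f(t,s)$ be smooth, even and convex in $s$, with $f(t,0)=1$. Let $S_f$
be $\R^2$ with the metric $ds^2+f^2dt^2$. Since $f\ge1$ and the curvature
is $-f_{ss}/f$, this is a Cartan-Hadamard surface. The curve
$\sigma(t)=(t,0)$ is a geodesic, with $\tau=t$ and $r=|s|$. Convergence of
$k_y$ does not depend on the base point, and we take $x_0=\sigma(0)$.

\begin{lm}\label{gb}
If $\int_0^\infty f_s(t,1)\,dt=\infty$, then $(n,s_n)\to\sigma(+\infty)$
for every sequence $(s_n)$.
\end{lm}

\begin{proof}
We may assume $s_n>0$. Let $\vartheta_n$ be the angle at $x_0$ of the right
triangle with vertices $x_0$, $\sigma(n)$, $(n,s_n)$. By comparison,
$s\ge t\sin\vartheta_n$ on the hypotenuse. So the triangle contains
$\{1/\sin\vartheta_n\le t\le n,\ 0\le s\le1\}$, and the Gauss-Bonnet
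formula gives $\int_{1/\sin\vartheta_n}^nf_s(t,1)\,dt\le\pi$. Hence
$\vartheta_n\to0$.
\end{proof}

\subsection{A shear, proof of Theorem \ref{false}(1)}

The helicoid is the case $f=\sqrt{1+s^2}$ of the next statement. Its
curvature is $-(1+s^2)^{-2}$, so it has bounded geometry and contains no
flat half-plane.

\begin{prop}\label{sharp}
Suppose that $f=f(s)$, that $f(1)>1$, and that $S_f$ has bounded geometry.
Then $\sigma$ is a hyperbolic axis. Its endpoint $\sigma(+\infty)$ is a
Martin point of every admissible operator if and only if
$\int_0^\infty ds/f(s)<\infty$.
\end{prop}

\begin{proof}
We have $\eta_{[t,t+T]}(1)=Tf(1)>T+\pi/2$ for large $T$ and all $t$, so
$\sigma$ is hyperbolic. If the integral converges, Lemma \ref{jacobi} and
Theorem \ref{main} apply.

Suppose that it diverges. In the orthonormal frame
$(f^{-1}\partial_t,\partial_s)$, put
$$\A=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad
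\L u=\dv(\A\nabla u)-u .$$
This operator is admissible, because $(\L+1)1=0$. Let
$m(s)=\int_0^sdr/f(r)$ and $\phi(t,s)=(t-m(s),s)$. The diffeomorphism
$\phi$ preserves area and fixes $\sigma$ pointwise. For $u=v\circ\phi$,
$$|\nabla v|^2\circ\phi=(u_t/f)^2+(u_s+u_t/f)^2
=\langle\A\nabla u,\nabla u\rangle .$$
So $\phi$ conjugates $\L$ to $\Delta-1$, and $G(x,y)=G'(\phi x,\phi y)$,
where $G'$ is the Green function of $\Delta-1$. Translations and
reflections in $t$ are isometries, so
$G'(\sigma(t),\sigma(t'))=g(|t-t'|)$ for some function $g$. Since
$\Delta e^{-t}=f^{-2}e^{-t}\le e^{-t}$, (P2) gives $g(n)\le Ce^{-n}$.

Choose $s_n$ with $m(s_n)=2n$. Both $y_n=(n,0)$ and $y_n'=(n,s_n)$ tend to
$\sigma(+\infty)$, by Lemma \ref{gb}. But $\phi y_n=\sigma(n)$ and
$\phi y_n'=\sigma(-n)$, so
$$k_{y_n}(\sigma(1))=\frac{g(n-1)}{g(n)},\qquad
k_{y_n'}(\sigma(1))=\frac{g(n+1)}{g(n)} .$$
If (c) held, these would have a common limit $l>0$, and then $l=1/l$. So
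$g(n+1)/g(n)\to1$, which contradicts $g(n)\le Ce^{-n}$.
\end{proof}

\begin{rem}
The argument of \cite{CFL} breaks down in the induction proving their
Proposition 5.1. The constant obtained at one step is reused for the cone
shifted by $T_0=T+h$. This requires non-flatness at $T_0,2T_0,\dots$, while
it is assumed only at $0$. Their Corollary 5.2 applies the proposition to
all geodesics with initial direction near $\sigma'(0)$. For these the extra
hypothesis is unavailable even when $\sigma$ is an axis.
\end{rem}

\subsection{Two channels, proof of Theorem \ref{false}(2)}

We construct two curves tending to $\sigma(+\infty)$, along which the Green
function decays much more slowly than across the region between them. They
are told apart by exponential supersolutions, in the manner of Agmon
\cite{Ag}.

\smallskip\noindent\emph{Step 1: a surface.}
Choose $m_k\in\{10,20,\dots,10k\}$ so that each positive multiple of $10$
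occurs infinitely often, and let
$$P=\{\pm(100^k+im_k):\ k\ge1,\ 0\le i\le5\}.$$
Let $b_0:\R\to[0,1]$ be smooth, supported in $[-2,5]$ and equal to $1$ on
$[-1,4]$. Let $H$ be smooth, even and convex, equal to $\cosh s-1$ on
$[-1,1]$ and affine of slope $b$ on $[2,\infty)$. Let $S=S_f$ with
$$f(t,s)=1+H(s)\sum_{p\in P}b_0(t-p).$$
The curvature $K_S$ is supported in the rectangles
$[p-2,p+5]\times[-2,2]$, on which the metrics are translates of one
another. So $K_S$ and all its derivatives are bounded. Lemma \ref{gb}
applies, and $|\Delta_Ss|=|f_s/f|\le b$.

The channels are $E_\pm=\{(t,\pm t):t\ge0\}$, and $E=E_+\cup E_-$. The arc
of $E_\pm$ from $x_0$ to $(t,\pm t)$ has length at most
\begin{equation}\label{length}
2t+7b\sum_{p\in P,\ 0<p\le t+2}(p+5)\ \le\ C_1t .
\end{equation}

\smallskip\noindent\emph{Step 2: the manifold.}
Let $\Lambda\ge2$, to be fixed in Step 4. For large $D\ge\max(\Lambda,6)$
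there is a smooth $a:S\to[2,\Lambda]$, with bounded derivatives of all
orders, such that
$$|\nabla a|\le1,\quad|\Delta_Sa|\le1,\quad
a=2\ \text{ if }d_S(\cdot,E)\le1,\quad
a=\Lambda\ \text{ if }d_S(\cdot,E)\ge D .$$
Indeed, a uniform partition of unity gives a smooth $\tilde d$ with
$|\tilde d-d_S(\cdot,E)|\le1$ and bounded derivatives of all positive
orders. Take $a=\zeta(\tilde d/D)$, where $\zeta$ passes smoothly from the
constant $2$ to the constant $\Lambda$ on $[1/3,2/3]$. Give
$\tm=S\times\R$ the complete metric
$$d\rho^2+w^2g_S,\qquad w(x,\rho)=\cosh(a(x)\rho).$$
Both projections are $1$-Lipschitz. We identify $S$ with the totally
geodesic surface $\{\rho=0\}$. Thus $\sigma$ is a geodesic of $\tm$.

The level sets of $\rho$ are umbilic, with principal curvature
$\kappa=a\tanh(a\rho)$. Let $e_1,e_2$ be orthonormal and tangent to a level
set. By the Riccati, Codazzi and Gauss equations, minus the curvature
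operator has, in the basis $e_1\wedge\partial_\rho$,
$e_2\wedge\partial_\rho$, $e_1\wedge e_2$, the matrix
\begin{equation}\label{curv}
\begin{pmatrix}a^2I&X\\X^T&Y\end{pmatrix},\quad
|X|=\frac{|\nabla_S\kappa|}w,\quad
Y=\frac{a^2\sinh^2(a\rho)+\Delta_S\log w-K_S}{w^2}.
\end{equation}
Here $|\nabla_S\kappa|\le2a|\rho|$ and
$\Delta_S\log w\ge\rho\tanh(a\rho)\Delta_Sa\ge-a\rho^2$. Therefore
$$w^2(a^2Y-|X|^2)\ge a^2\rho^2(a^4-a-4)\ge0,$$
and $\tm$ is a Cartan-Hadamard manifold.

Near $(x_1,\rho_1)$, use $\rho$ and the normal coordinates of $S$ at $x_1$
multiplied by $w(x_1,\rho_1)$. The derivatives of $\log w$ in $\rho$ alone
are bounded. Those involving $x$ grow at most polynomially in $\rho$, and
the rescaling divides them by at least $\cosh2\rho_1$. So on a coordinate
cube of fixed size the metric is uniformly equivalent to the Euclidean one,
with uniformly bounded derivatives. Hence $\tm$ has bounded geometry.

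\smallskip\noindent\emph{Step 3: $\sigma$ is hyperbolic.}
Let $p\in P$ with $|p|$ large. Within distance $1$ of $\sigma([p,p+3])$ we
have $a=\Lambda$ and $K_S=-1$, so the curvature is at most $-1$ by
\eqref{curv}. Lemma \ref{jacobi}(1) gives
$\eta_{[p,p+3]}(1)\ge3\cosh1>3+\pi/2$. Whatever $T_1$ is, choose a multiple
$m>T_1$ of $10$. Infinitely many groups of six points of $P$ have spacing
$m$, and they give $(1,3,m)$ barriers tending to both ends of $\sigma$.

\smallskip\noindent\emph{Step 4: growth along a channel.}
The unit balls of $\tm$ centered on $E$ are the same as for the metric with
$a\equiv2$. Their Harnack constant for $\Delta$ is therefore independent of
$\Lambda$. By \eqref{length} there is $\omega\ge2$, \emph{independent of
$\Lambda$}, such that $u(t,\pm t)e^{\omega t}$ is bounded away from $0$ for
$t\ge1$ whenever $u$ is positive and $\Delta$-harmonic on
$\tm\setminus\{x_0\}$. We now fix
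$$\Lambda=\omega^2+b\omega,\qquad\text{so that}\qquad
\Delta_Se^{\omega s}\le\Lambda e^{\omega s}.$$
From here on constants may depend on $\Lambda$ and $D$.

\smallskip\noindent\emph{Step 5: supersolutions.}
Since $S$ has dimension two,
$\Delta=\partial_\rho^2+2\kappa\,\partial_\rho+w^{-2}\Delta_S$. For
$\lambda\ge1$ put $\chi_\lambda=(\cosh\lambda\rho)^{-1/\lambda}$ and
$\theta=\tanh\lambda\rho$. Then
\begin{equation}\label{chi}
\Delta\chi_\lambda/\chi_\lambda=(\lambda+1)\theta^2-\lambda-2\kappa\theta .
\end{equation}
Where $a\ge\lambda$ we have $\kappa\theta\ge\lambda\theta^2$, so
\eqref{chi} is at most $-\lambda$. In particular $\Delta\chi_1\le-\chi_1$
everywhere, and $\Delta$ is admissible with $\epsilon=1/3$. For
$\lambda=\Lambda$ and $|\rho|\ge1$, \eqref{chi} is at most
$1-4\tanh^22<-1$. Put
$$N_\pm=\{(x,\rho):\ d_S(x,E_\pm)\le D,\ |\rho|\le D\}.$$
Outside $N_+\cup N_-$, either $a=\Lambda$, or $|\rho|\ge D$ and
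$w^2\ge\Lambda$. In both cases the right side of
$$\Delta(e^{\omega s}\chi_\Lambda)\le
e^{\omega s}\big(\Delta\chi_\Lambda+\Lambda w^{-2}\chi_\Lambda\big)$$
is nonpositive. On $N_-$ it is bounded, since $s\le D$ there, while
$\Delta\chi_1\le-1/\cosh D$. So for a large constant $A$ the function
$$v=e^{\omega s}\chi_\Lambda+A\chi_1$$
is superharmonic off $N_+$. As $\chi_\Lambda\le2\chi_1$, we have
$v\le(A+2)\chi_1$ on $\{s\le0\}$.

\smallskip\noindent\emph{Step 6: conclusion.}
The points $y_n^\pm=(n,\pm n)\in S$ tend to $\sigma(+\infty)$ by Lemma
\ref{gb}. Suppose that $k_{y_n^+}$ and $k_{y_n^-}$ have a common limit $k$.
Each $z\in\partial N_+$ is at distance between $D$ and $2D$ from $E_+$.
Step 4 and the Harnack inequality give
$G(x_0,z)=G_{x_0}(z)\ge C^{-1}e^{-\omega s(z)}$. By \eqref{easy},
$$k_{y_n^+}(z)\le C/G(x_0,z)\le C'v(z)\qquad(z\in\partial N_+),$$
uniformly in $n$. By (P2) the same bound holds off $N_+$, and it passes to
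$k$. Since $N_+\cap\{s\le0\}$ is compact, $k/\chi_1$ is bounded on
$\{s\le0\}$. The same argument with $E_-$ and $-s$ shows that it is bounded
on $\{s\ge0\}$. But \eqref{gain} gives
$\sup(k/\chi_1)\ge e^\alpha\sup(k/\chi_1)$, which is impossible for a
bounded positive function. So (c) fails. \qed

\section{Abundance of limits in sectors}

\subsection{Proof of Theorem \ref{sector}}

Let $t_j\le Qj$ for all $j$, and put $\lambda=16Q$ and $o_i=\sigma(t_i)$.
In analogy with \cite{LY}, call $i$ \emph{good} if
$|t_j-t_i|\le\lambda|j-i|$ for all $j\ge1$.

There are infinitely many good indices. Indeed, if $i\le n$ and
$|t_j-t_i|>\lambda|j-i|$, then $j\le2n$, since otherwise
$t_j-t_i\le Qj\le2Q(j-i)$. The intervals with such endpoints $i,j$ cover
the bad indices up to $n$. A minimal subcover has multiplicity at most two,
so its total length is at most $2t_{2n}/\lambda\le n/4$. It therefore
contains at most $n/2$ integers.

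\begin{lm}\label{noescape}
For $0<\theta\le1/2$ there is $R$ such that, for every good $i$, no
$(o_i,R)$-escaping path which meets $\{\tau=t_i\}$ ends at a point $z$ with
\begin{equation}\label{cone}
\theta\,d(o_i,z)\le|\max(\tau(z),t_1)-t_i| .
\end{equation}
\end{lm}

\begin{proof}
Let $\gamma$ be such a path, with $R\ge4h$. Its part after the last visit
to $\{\tau=t_i\}$ is again escaping, so we may assume that $\gamma$ starts
there and stays on one side. By \eqref{cone} there is a first time $s_1$ at
which $|\tau-t_i|=\theta(R+cs_1)$. Put $D=R+cs_1\le d(o_i,z)$. For
$s\le s_1$,
$$r(\gamma(s))\ge d(o_i,\gamma(s))-|\tau(\gamma(s))-t_i|\ge(R+cs)/2 .$$
If $\gamma$ is on the side $\tau\le t_i$, then $\theta D\le t_i-t_1$ by
\eqref{cone}. So on either side, as $i$ is good, $\gamma$ crosses
$N=\lfloor\theta D/\lambda\rfloor$ of the slabs $\{t_j\le\tau\le t_j+T\}$
in succession by time $s_1$. By Lemma \ref{linear}, each crossing
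multiplies $R+cs$ by at least $q=1+c\delta'/2$. Hence
$$R\le Dq^{-N}\le\theta^{-1}\lambda\sup_{n\ge0}\,(n+1)q^{-n},$$
which fails for large $R$.
\end{proof}

Let $\tau(y_n)\to+\infty$ and $r(y_n)\le A\tau(y_n)$. Take
$\theta=1/(A+2)$ and the corresponding $R$, and fix $x$. For all large good
$i$, the ball $B(x,3)$ lies in $W=\{\tau<t_i\}$ and its points satisfy
\eqref{cone}. For such an $i$ and all large $n$, the ball $B(y_n,3)$ misses
$W$ and its points satisfy \eqref{cone}. By Lemma \ref{noescape}, Theorem
\ref{bhi} applies with $U=\tm\setminus B(y_n,3)$, and gives
$$k_{y_n}(x)\le C_R\,k_{y_n}(o_i)\,G(x,o_i).$$
So every limit point of $k_{y_n}$ is controlled by the sequence of good
points $o_i$. This sequence does not depend on $(y_n)$, and Proposition
\ref{unique} completes the proof. \qed

\subsection{Proof of Corollary \ref{many}}

Always $\eta_{[-n,n]}(n)\ge2n$. If equality holds, two points of $\{r=n\}$
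are exactly as far apart as their projections $\sigma(\pm n)$, so these
four points span a flat rectangle \cite{BGS}. If this happens for every
$n$, a subsequence of the rectangles converges to a flat half-plane bounded
by $\sigma$. Hence a geodesic which bounds no flat half-plane, in
particular one of rank one, is $(n,2n,1/l)$-non flat at $-n$ for some
positive integers $n,l$. For an axis, translation provides the times $t_j$.

Now let $\varphi_t$ be the geodesic flow on $SM$, and let $Z_{n,l}$ be the
set of vectors whose lifted geodesics are $(n,2n,1/l)$-non flat at $0$. It
is a Borel set, because in Fermi coordinates $\eta$ is an infimum of
lengths which depend continuously on the vector. By Birkhoff's theorem,
almost every vector of $Z_{n,l}$ returns to $Z_{n,l}$ under $\varphi_{2n}$
with positive frequency. Its return times satisfy the hypothesis of Theorem
\ref{sector}. The countably many sets $\varphi_nZ_{n,l}$ cover the rank one
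vectors, and the corollary follows. \qed

\begin{thebibliography}{GGPY}

\bibitem[Ag]{Ag} Agmon, S., Lectures on exponential decay of solutions of
second-order elliptic equations, Mathematical Notes 29, Princeton
University Press, 1982.

\bibitem[An]{An} Ancona, A., Negatively curved manifolds, elliptic
operators, and the Martin boundary, Ann. of Math. 125 (1987), 495--536.

\bibitem[AS]{AS} Anderson, M. and Schoen, R., Positive harmonic functions
on complete manifolds of negative curvature, Ann. of Math. 121 (1985),
429--461.

\bibitem[BGS]{BGS} Ballmann, W., Gromov, M. and Schroeder, V., Manifolds of
nonpositive curvature, Progress in Mathematics 61, Birkh\"auser, 1985.

\bibitem[CFMS]{CFMS} Caffarelli, L., Fabes, E., Mortola, S. and Salsa, S.,
Boundary behavior of nonnegative solutions of elliptic operators in
divergence form, Indiana Univ. Math. J. 30 (1981), 621--640.

\bibitem[CFL]{CFL} Cao, J., Fan, H. and Ledrappier, F., Martin points on
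open manifolds of non-positive curvature, arXiv:math/0505575.

\bibitem[Car]{Car} Carleson, L., On the existence of boundary values for
harmonic functions in several variables, Ark. Mat. 4 (1962), 393--399.

\bibitem[Cas]{Cas} Cashen, C. H., Quasi-isometries need not induce
homeomorphisms of contracting boundaries with the Gromov product topology,
arXiv:1605.01660.

\bibitem[CDG]{CDG} Cordes, M., Dussaule, M. and Gekhtman, I., An embedding
of the Morse boundary in the Martin boundary, arXiv:2004.14624.

\bibitem[GGPY]{GGPY} Gekhtman, I., Gerasimov, V., Potyagailo, L. and Yang,
W., Martin boundary covers Floyd boundary, arXiv:1708.02133.

\bibitem[Ji]{Ji} Ji, R., On the Martin boundary of rank 1 manifolds with
nonpositive curvature, arXiv:1706.04452.

\bibitem[Ka]{Ka} Karlsson, A., Free subgroups of groups with nontrivial
Floyd boundary, Comm. Algebra 31 (2003), 5361--5376.

\bibitem[Kn]{Kn} Knieper, G., The uniqueness of the measure of maximal
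entropy for geodesic flows on rank 1 manifolds, Ann. of Math. 148 (1998),
291--314.

\bibitem[LY]{LY} Liu, K. and Yang, W., Ancona inequalities along generic
geodesic rays, arXiv:2509.11279.

\end{thebibliography}
\end{document}
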